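\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Col}{Col}
\newcommand{\seq}[2]{\langle #1 : #2 \rangle}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathfrak A}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}

\title{Laver-Style Trees and Tight Stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foreman and Magidor introduced mutual stationarity and its strengthening, tight stationarity. Ben-Neria proved that, consistently, every sequence of stationary sets $S_n\subseteq\aleph_n$ of a fixed cofinality is mutually stationary. In this paper we obtain the tight version on any co-infinite set of indices. Given infinitely many supercompact cardinals and an infinite, co-infinite $A\subseteq\omega$, we construct a model in which every sequence of stationary sets $S_n\subseteq\aleph_n$ ($n\in A$) of a fixed uncountable cofinality is tightly stationary. The proof uses Laver-style trees that add a chain of functions together with its exact upper bound. We also give a version for measurable cardinals. The case of cofinite $A$ is left open.
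\end{abstract}

\maketitle

\section{Introduction}

Stationary sets are the standard notion of largeness on a regular uncountable cardinal, but they have no direct counterpart on a singular cardinal of countable cofinality. Foreman and Magidor \cite{FM} proposed a substitute. One fixes regular cardinals converging to the singular, picks a stationary subset of each, and asks for a single elementary submodel that meets all of these sets.

\begin{definition}
Let $K$ be a countably infinite set of regular uncountable cardinals, and let $S_\nu\subseteq\nu$ for $\nu\in K$.
\begin{enumerate}
\item A structure $N\prec H(\chi)$ with $K\in N$ is \emph{tight for $K$} if every $g\in\prod_{\nu\in K}(N\cap\nu)$ is pointwise below some member of $N\cap\prod K$.
\item The sequence $\seq{S_\nu}{\nu\in K}$ is \emph{mutually stationary} if for all large regular $\chi$, every expansion $\A$ of $(H(\chi),\in,K)$ in a countable language has an elementary substructure $N$ with $\sup(N\cap\nu)\in S_\nu$ for all $\nu\in K$.
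\item It is \emph{tightly stationary} if $N$ can always be taken to be tight for $K$.
\end{enumerate}
\end{definition}

The tight notion is the better behaved of the two. It admits versions of Fodor's Lemma and of Solovay's splitting theorem \cite{FM}, and Cummings, Foreman, and Magidor connected it to exact upper bounds of scales \cite{CFM1,CFM2}. Since \cite{FM}, a central question has been how far the two notions are from each other, and from the necessary condition that each $S_\nu$ be stationary. The main case is that of sets concentrating on one fixed uncountable cofinality.

Mutual stationarity is well understood in this case. It can fail in $L$ \cite{FM}, while Ben-Neria obtained from infinitely many supercompact cardinals a model in which every such sequence on the $\aleph_n$'s is mutually stationary \cite{BN1}. For tight stationarity most results are negative. Cummings, Foreman, and Magidor forced a mutually stationary sequence that is not tightly stationary \cite{CFM2}. Chen derived failures of tight stationarity from tree-like scales \cite{Chen}. Chen and Neeman built a model in which every increasing $\omega$-sequence of regular cardinals carries a mutually stationary sequence that is not tightly stationary \cite{CN}. The closest positive result is due to Ben-Neria \cite{BN2}: there can be cardinals on which each fixed-cofinality sequence becomes tightly stationary in some generic extension.

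This leaves the question of whether there can be an infinite set of cardinals on which \emph{every} such sequence is tightly stationary. The difficulty is that a forcing which makes one sequence tightly stationary also adds new sequences. As far as we know, the question has been open for every choice of the cardinals. We answer it positively.

\begin{theorem}\label{main}
Suppose that there are infinitely many supercompact cardinals, and let $A\subseteq\omega$ be infinite and co-infinite. Then there is a generic extension in which the following hold:
\begin{enumerate}
\item $\aleph_\omega$ is a strong limit.
\item For every $k\ge1$, every sequence $\seq{S_n}{n\in A,\ n>k}$ of stationary sets $S_n\subseteq\aleph_n\cap\cof(\aleph_k)$ is tightly stationary.
\item The structures witnessing \textup{(2)} can be taken to have cardinality $\aleph_k$ and to be tight for $\{\aleph_n:k<n<\omega\}$.
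\end{enumerate}
\end{theorem}

So on these cardinals, and for a fixed uncountable cofinality, tight stationarity, mutual stationarity and pointwise stationarity all coincide. The complement of $A$ may be as sparse as we like, but our proof needs it to be infinite. We do not settle the case $A=\omega$.

Our starting point is the work of Levine and Mildenberger \cite{LM}, which builds on that of Cummings and Magidor \cite{CM}. They use a Laver-style Namba forcing whose nodes split into stationary sets, so that the generic branch yields an exact upper bound of uncountable cofinality. They pair it with a poset that adds a scale by initial segments. Because splitting sets can be chosen node by node, such a bound can be sent through prescribed stationary sets. However, the structures they obtain are not tight \cite[Section 3.4]{LM}. We merge the two posets. Our conditions are Laver-style trees whose nodes carry initial segments of a new sequence of functions. A single condition can then produce both a chain of functions and its exact upper bound, and this gives tightness.

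Section 2 develops the tools for controlling the splitting at one node. Section 3 defines the forcing and proves Theorem \ref{main}. Section 4 contains a variation. We assume familiarity with forcing and with lifting elementary embeddings \cite{Cum}.

\subsection{Basic Notions}

We write $q\le p$ when $q$ is the stronger condition. A poset is $\mu$-closed if decreasing sequences of length less than $\mu$ have lower bounds. When $\A$ has Skolem functions, $\Hull(Y)$ is the Skolem hull of $Y$ in $\A$. The following standard fact lets us ignore finitely many cardinals.

\begin{fact}\label{finite}
Let $\A$ be a structure on $H(\chi)$ with Skolem functions. Let $\rho=\nu_0<\nu_1<\dots<\nu_m<\chi$ be regular, let $S_i\subseteq\nu_i\cap\cof(\rho)$ be stationary for $1\le i\le m$, and let $Y\subseteq H(\chi)$ have size $\rho$. Then there is $Z\subseteq\nu_m$ of size at most $\rho$ such that $\sup(\Hull(Y\cup Z)\cap\nu_i)\in S_i$ for $1\le i\le m$.
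\end{fact}

\begin{proof}
Put $Y_m=Y$ and work downwards. Given $Y_i$ of size $\rho$, choose $\beta_i\in S_i$ above $\nu_{i-1}$ with $\Hull(Y_i\cup\beta_i)\cap\nu_i=\beta_i$. Let $C_i$ be cofinal in $\beta_i$ of order type $\rho$, and put $Y_{i-1}=Y_i\cup C_i$. Then $Z=\bigcup_iC_i$ works, because $C_i\subseteq Y\cup Z\subseteq Y_i\cup\beta_i$.
\end{proof}

\subsection{The Collapse Model}

Let $\bar V$ have supercompact cardinals $\kappa_0<\kappa_1<\cdots$ with supremum $\lambda$. Choose natural numbers $1\le o_0<o_1<\cdots$ outside $A$ with $o_{b+1}\ge o_b+2$, and let $w_b=o_{b+1}-o_b-2$. In $\bar V$, put
\[
\tau_b=\kappa_b^{+w_b},\qquad \mu_0=\aleph_{o_0},\qquad \mu_{b+1}=\tau_b^+ .
\]
Let $V$ be the extension of $\bar V$ by the full support iteration whose $b$th iterand is $\Col(\mu_b,{<}\kappa_b)$. The iterands up to and including the $b$th form a $\kappa_b$-c.c.\ poset of size $\kappa_b$, and the remainder is $\mu_{b+1}$-closed. Hence in $V$ we have $\mu_b=\aleph_{o_b}$, $\kappa_b=\aleph_{o_b+1}$, $\tau_b=\aleph_{o_{b+1}-1}$ and $\lambda=\aleph_\omega$. Also
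\begin{equation}\label{arith}
\tau_b^{<\mu_b}=\tau_b\qquad\text{and}\qquad 2^{\tau_b}<\kappa_{b+1}.
\end{equation}
The $b$th \emph{block} is the finite set $K_b=\{\kappa_b^{+w}:w\le w_b\}$, and we let $\Pi_b=\prod K_b$. If $n\in A$ and $n>o_0$, then $\aleph_n$ lies in some block.

\begin{fact}\label{emb}
For each $b$ there are an inner model $V'$ of $V$, a cardinal $\theta>\tau_b^+$ that is inaccessible in $V'$, and a name $\dot j\in V'$ for the poset $\C=\Col(\mu_b,[\kappa_b,\theta))$, such that:
\begin{enumerate}
\item $V'$ is closed under $\tau_b$-sequences in $V$. In particular $H(\tau_b^+)^V\subseteq V'$.
\item Over $V'$, the poset $\C$ forces that $\dot j$ is an elementary embedding of $H(\tau_b^+)^V$ into the $H(\theta^{+w_b+1})$ of the extension. Its critical point is $\kappa_b$, and $\dot j(\kappa_b^{+w})=(\theta^{+w})^{V'}$ for $w\le w_b$.
\end{enumerate}
\end{fact}

\begin{proof}
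Let $j_0:\bar V\to M$ witness that $\kappa_b$ is $2^{\tau_b}$-supercompact, and let $\theta=j_0(\kappa_b)$. Let $g$ be the generic for the iterands up to and including the $b$th, and put $V'=M[g]$. Clause (1) follows from the chain condition of the poset for $g$ and the closure of the remainder. The restriction of $j_0$ to $H(\tau_b^+)^{\bar V}$ belongs to $M$. It fixes the conditions in $g$, and it sends their poset to the iteration of that poset with $\C$. So it lifts inside every $\C$-extension of $V'$, which gives (2).
\end{proof}

\section{Technical Tools for the Proof}

Throughout this section we fix $b$ and objects as in Fact \ref{emb}. We write $\mu,\kappa,\tau,\Pi,j$ for $\mu_b,\kappa_b,\tau_b,\Pi_b,\dot j$. Forcing with $\C$ is always over $V'$. Its conditions are functions of size less than $\mu$, ordered by reverse inclusion. In $V'$ it is $\theta$-c.c.\ and has size $\theta$.

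\subsection{Rules for Splitting}

A rule will play the part that a stationary splitting set plays in \cite{LM}. It describes a generic element of the set of successors of a node.

\begin{definition}
A \emph{seed} is a pair $(c,\dot\zeta)\in V'$, where $c\in\C$ and $\dot\zeta$ is a nice $\C$-name for an ordinal below $j(\tau)$. A \emph{rule} on a set $X\in V$ is a triple $d=(c,\dot\zeta,f)$, where $(c,\dot\zeta)$ is a seed and $f:\tau\to X$ is in $V$. We call $c$ the \emph{condition} of $d$.
\begin{enumerate}
\item A set $B\subseteq X$ is \emph{$d$-large} if $c\Vdash\dot\zeta\in j(f^{-1}[B])$.
\item If $g:X\to H(\tau^+)$, then $g[d]$ is a name for $j(g\circ f)(\dot\zeta)$.
\item Let $d'=(c',\dot\zeta',f')$ be a rule on $X'$, and let $\pi:X'\to X$. Then $d'$ \emph{refines $d$ along $\pi$}, written $d'\le_\pi d$, if $c'\le c$ and
\[
c'\Vdash(\dot\zeta',\dot\zeta)\in j(R),\qquad\text{where }R=\{(\xi',\xi):\pi(f'(\xi'))=f(\xi)\}.
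\]
If $X'\subseteq X$ and no map is mentioned, then $\pi$ is the inclusion.
\end{enumerate}
\end{definition}

Three observations follow from elementarity. Refinement is transitive, with the maps composing. If $d'\le_\pi d$, then $c'\Vdash(g\circ\pi)[d']=g[d]$. The set $\{x\in X:H(\tau^+)\models\varphi(g(x))\}$ is $d$-large if and only if $c$ forces that $\varphi(g[d])$ holds in the target of $j$.

If $\pi:X'\to X$ is a bijection, we call $(c,\dot\zeta,\pi^{-1}\circ f)$ the \emph{transport} of $d$ to $X'$. It refines $d$ along $\pi$.

\begin{lemma}\label{prune}
Let $d$ be a rule on $X$.
\begin{enumerate}
\item Every $d$-large set carries a rule refining $d$.
\item Suppose $X=\bigcup_{\xi<\delta}B_\xi$ with $\delta<\kappa$. Then some $B_\xi$ carries a rule refining $d$. If $B_0$ is not $d$-large, this is true for some $\xi\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), a $d$-large set $B$ is nonempty. Keep the seed, and redefine $f$ outside $f^{-1}[B]$ so that it maps into $B$. For (2), since $\delta<\kappa$, it is forced that $\dot\zeta\in j(f^{-1}[B_\xi])$ for some $\xi<\delta$. Extend $c$ to decide such a $\xi$, first forcing $\dot\zeta\notin j(f^{-1}[B_0])$ if $B_0$ is not $d$-large. Now apply (1).
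\end{proof}

A \emph{tower} of length $\delta$ consists of sets $X_i$ for $i<\delta$, commuting maps $\pi_{i'i}:X_{i'}\to X_i$ for $i<i'$, and rules $d_i=(c_i,\dot\zeta_i,f_i)$ on $X_i$ with $d_{i'}\le_{\pi_{i'i}}d_i$. A \emph{thread} is an element of the inverse limit of the $X_i$.

\begin{lemma}\label{limit}
For every tower of limit length $\delta<\mu$, the set of threads carries a rule that refines each $d_i$ along the $i$th projection.
\end{lemma}

\begin{proof}
The sequence of seeds is in $V'$. Let $c=\bigcup_ic_i$. Fix a bijection $\phi:\tau\to{}^\delta\tau$, and let $\dot\zeta$ name the ordinal with $j(\phi)(\dot\zeta)=\seq{\dot\zeta_i}{i<\delta}$. Let $E$ be the set of $\xi<\tau$ for which $\seq{f_i(\phi(\xi)(i))}{i<\delta}$ is a thread. Then $E$ is an intersection of fewer than $\kappa$ sets, one for each pair $i<i'$, and $c$ forces $\dot\zeta$ into the image of each of them. So $c\Vdash\dot\zeta\in j(E)$, and in particular $E\ne\emptyset$. Let $f(\xi)$ be the above thread for $\xi\in E$, and any fixed thread otherwise. Then $(c,\dot\zeta,f)$ is as required.
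\end{proof}

\subsection{Some Homogeneity for Rules}

We will need to replace a rule by one that behaves similarly but has a smaller seed. For this we adapt the $k$-types of Gitik's short extender forcing \cite{Git96}.

\begin{definition}
Work in $V'$. For every seed, let $\tp_0(c,\dot\zeta)=\emptyset$. Let $\tp_{m+1}(c,\dot\zeta)$ be the set of all pairs $(R,\tp_m(c',\dot\zeta'))$ such that $R\subseteq\tau\times\tau$, the pair $(c',\dot\zeta')$ is a seed, $c'\le c$, and $c'\Vdash(\dot\zeta',\dot\zeta)\in j(R)$.

For rules $d,e$ on the same set, $d\approx_me$ means that they have the same function $f$ and that their seeds have the same $\tp_m$.
\end{definition}

By induction on $m$, all types have rank less than $\tau+\omega$.

\begin{lemma}\label{forth}
If $d\approx_{m+1}e$ and $d'\le_\pi d$, then there is $e'\le_\pi e$ with $e'\approx_md'$.
\end{lemma}

\begin{proof}
Let $R$ be the relation occurring in the definition of $d'\le_\pi d$. The pair consisting of $R$ and the $m$-type of the seed of $d'$ belongs to the common $(m+1)$-type of the seeds of $d$ and $e$. Take a seed witnessing this for $e$, and combine it with the function of $d'$.
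\end{proof}

\subsection{Steering a Supremum into a Stationary Set}

Fix a regular uncountable $\rho<\mu$. In $V'$, fix a large regular $\chi'$, and let $\mathcal H$ be $H(\chi')^{V'}$ expanded by Skolem functions.

\begin{definition}
Let $d=(c,\dot\zeta,f)$ be a rule on $X$. For each $\nu\in K_b$, let $S_\nu$ be a function assigning to each $x\in X$ a stationary subset of $\nu\cap\cof(\rho)$. A \emph{plan} for these data consists of a condition $r\le c$, an increasing sequence $\seq{Q_i}{i<\rho}\in V'$ of elementary substructures of $\mathcal H$, and ordinals $\beta_{\nu,i}<j(\nu)$ for $\nu\in K_b$ and $i<\rho$, such that:
\begin{enumerate}
\item[(a)] $Q_i$ is closed under sequences of length less than $\mu$, $Q_i\cap\theta\in\theta$, and $V'_{\tau^+}\cup\{\C,\dot j,c,\dot\zeta\}\subseteq Q_i$;
\item[(b)] $\sup(Q_i\cap j(\nu))\le\beta_{\nu,i}\in Q_{i+1}$;
\item[(c)] $r\Vdash\sup_{i<\rho}\beta_{\nu,i}\in S_\nu[d]$ for all $\nu\in K_b$.
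\end{enumerate}
A rule is \emph{$i$-tame} for the plan if its seed belongs to $Q_i$ and its condition extends $r\cap Q_i$.
\end{definition}

By (a), $r\cap Q_i$ is the restriction of $r$ to the coordinates below $Q_i\cap\theta$, and it belongs to $Q_i$. Every condition in $Q_i$ uses only those coordinates. Hence \emph{the condition of an $i$-tame rule is compatible with $r$}.

\begin{lemma}\label{plans}
Plans exist.
\end{lemma}

\begin{proof}
Work in $V'$. By elementarity, $S_\nu[d]$ is forced to be a stationary subset of $j(\nu)\cap\cof(\rho)$. For $\nu>\kappa$ we have $j(\nu)>|\C|$, so $S_\nu[d]$ is forced to contain a stationary set from $V'$. Choose $c_1\le c$ and stationary sets $E_\nu$ with $c_1\Vdash E_\nu\subseteq S_\nu[d]$ for all $\nu\in K_b\setminus\{\kappa\}$. Let $E_\kappa$ be the set of $\eta<\theta$ that some extension of $c_1$ forces into $S_\kappa[d]$. This set is also stationary. Since $\C$ is $\mu$-closed, each $E_\nu$ consists of ordinals of cofinality $\rho$.

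For $Y\subseteq H(\chi')$, let $\Cl(Y)$ be the least set that includes $Y\cup V'_{\tau^+}\cup\{\C,\dot j,c,\dot\zeta\}$, is closed under the Skolem functions and under sequences of length less than $\mu$, and has transitive intersection with $\theta$. If $|Y|<j(\nu)$, then $|\Cl(Y)|<j(\nu)$. This is because $\theta$ is inaccessible and $(\theta^{+w})^{<\mu}=\theta^{+w}$ for $w<\omega$.

We go through $K_b$ from the top down, choosing $\eta_\nu\in E_\nu$ and an increasing sequence $\seq{\gamma_{\nu,i}}{i<\rho}$ cofinal in $\eta_\nu$. At step $\nu$, let $Y_{\nu,i}=\{\gamma_{\nu',i'}:\nu'>\nu,\ i'\le i\}$. There are club many $\eta<j(\nu)$ such that
\[
\sup\big(\Cl(\beta\cup Y_{\nu,i})\cap j(\nu)\big)<\eta\qquad\text{for all }\beta<\eta\text{ and }i<\rho.
\]
Choose $\eta_\nu\in E_\nu$ in this club, and choose the sequence, in such a way that $\gamma_{\nu,0}>j(\nu')$ for all $\nu'<\nu$ in $K_b$.

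Let $Q_i=\Cl(\{\gamma_{\nu,i'}:\nu\in K_b,\ i'\le i\})$. Then (a) holds. Since $Q_i\subseteq\Cl((\gamma_{\nu,i}+1)\cup Y_{\nu,i})$, the set $Q_i\cap j(\nu)$ is bounded in $\eta_\nu$. After passing to a cofinal set of indices and reindexing, we may assume that $\sup(Q_i\cap j(\nu))\le\gamma_{\nu,i+1}$ for all $\nu$ and $i$. Put $\beta_{\nu,i}=\gamma_{\nu,i+1}$, and take $r\le c_1$ forcing $\eta_\kappa\in S_\kappa[d]$.
\end{proof}

The next lemma says that a tower can be kept tame while it absorbs arbitrary refinements, up to type.

\begin{lemma}\label{tame}
Fix a plan, and let $e$ be an $i$-tame rule on $Y$.
\begin{enumerate}
\item If $e'\le_\pi e$ and $m<\omega$, then there is an $i$-tame $e''\le_\pi e$ with $e''\approx_me'$.
\item Let $h:Y\to\Pi$, and let $Y^+$ be the set of $(x,y)\in Y\times\Pi$ such that $y$ is pointwise above $h(x)$. Then $Y^+$ carries an $(i+1)$-tame rule $e^+$ that refines $e$ along the first projection. Moreover, the condition of $e^+$ forces $y_\nu[e^+]=\beta_{\nu,i}$ for all $\nu\in K_b$, where $y_\nu$ is the function $(x,y)\mapsto y(\nu)$.
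\item If a tower has limit length $\delta<\rho$ and its $i'$th rule is $i'$-tame for all $i'<\delta$, then the rule in Lemma \ref{limit} can be taken to be $\delta$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $R$ be the relation occurring in $e'\le_\pi e$. The pair consisting of $R$ and the $m$-type of the seed of $e'$ belongs to the $(m+1)$-type of the seed of $e$. Both this pair and the seed of $e$ are in $Q_i$, so there is a witnessing seed in $Q_i$. Its condition extends that of $e$, and hence extends $r\cap Q_i$. Combine it with the function of $e'$.

(2) Write $e=(c',\dot\zeta',f')$. The function $h\circ f'$ belongs to $Q_i$. So $Q_i$ contains a name for the value of $h[e]$ at $j(\nu)$. By the $\theta$-c.c., the possible values of this name have a bound in $Q_i\cap j(\nu)$. Thus it is forced to be less than $\beta_{\nu,i}$.

Fix a bijection $\phi:\tau\to\tau\times\Pi$, and let $y^*$ be the function $j(\nu)\mapsto\beta_{\nu,i}$. Let $\dot\zeta^+\in Q_{i+1}$ name the ordinal with $j(\phi)(\dot\zeta^+)=(\dot\zeta',y^*)$. If $\phi(\xi)=(\xi_0,y)$ and $(f'(\xi_0),y)\in Y^+$, put $f^+(\xi)=(f'(\xi_0),y)$. Otherwise let $f^+(\xi)$ be any fixed element of $Y^+$. By the previous paragraph, $\dot\zeta^+$ is forced to fall under the first case. Since $c'$ is compatible with $r$, the set $c^+=c'\cup(r\cap Q_{i+1})$ is a condition. Take $e^+=(c^+,\dot\zeta^+,f^+)$.

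(3) The sequence of seeds belongs to $Q_\delta$ by (a), so the seed built in Lemma \ref{limit} can be chosen in $Q_\delta$. Its condition is an increasing union of conditions compatible with $r$. We may therefore add $r\cap Q_\delta$ to it.
\end{proof}

\begin{lemma}\label{finish}
Fix a plan for $d$ and $\seq{S_\nu}{\nu\in K_b}$. Consider a tower of length $\rho$ in which $X_0=X$, the rule $d_0$ refines $d$, and each $d_i$ is $i$-tame. Suppose that $y_{\nu,i}:X_{i+1}\to\nu$ are functions with $c_{i+1}\Vdash y_{\nu,i}[d_{i+1}]=\beta_{\nu,i}$. Let $B$ be the set of threads $\seq{x_i}{i<\rho}$ such that
\[
\sup_{i<\rho}y_{\nu,i}(x_{i+1})\in S_\nu(x_0)\qquad\text{for all }\nu\in K_b .
\]
Then $B$ carries a rule that refines each $d_i$ along the $i$th projection.
\end{lemma}

\begin{proof}
The condition of the rule from Lemma \ref{limit} is compatible with $r$. Add $r$ to it, and call the resulting rule $d_\rho$. For a thread $\vec x$, let $g_\nu(\vec x)=(\seq{y_{\nu,i}(x_{i+1})}{i<\rho},S_\nu(x_0))$. As $\rho<\kappa$, the condition of $d_\rho$ forces
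\[
g_\nu[d_\rho]=(\seq{\beta_{\nu,i}}{i<\rho},S_\nu[d]).
\]
By clause (c) of the plan, $B$ is $d_\rho$-large. Apply Lemma \ref{prune}(1).
\end{proof}

\section{Proving the Main Theorem}

For each $b$ we fix objects as in Fact \ref{emb}, and we refer to the resulting rules as \emph{$b$-rules}. We work in $V$.

\subsection{Defining the Forcing and Establishing Its Basic Properties}

If $s$ is a finite sequence of functions on an ordinal, then $s|\gamma$ is obtained by restricting every term of $s$ to $\gamma$.

\begin{definition}
A condition $p\in\P$ consists of:
\begin{enumerate}
\item an ordinal $\gamma^p<\lambda^+$;
\item a tree $T^p$ of finite sequences $s$ with $s(b):\gamma^p\to\Pi_b$ for all $b<|s|$;
\item a node $\stem(p)$, of length $\ell^p$, that is comparable with all nodes;
\item for each $s\in T^p$ with $|s|=b\ge\ell^p$, a $b$-rule $d^p_s$ on the set $X^p_s=\{x:s\cat x\in T^p\}$, where we require that $|X^p_s|\le\tau_b$.
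\end{enumerate}
We let $q\le p$ if $\gamma^q\ge\gamma^p$, $\ell^q\ge\ell^p$, $s|\gamma^p\in T^p$ for all $s\in T^q$, and whenever $|s|\ge\ell^q$, the rule $d^q_s$ refines $d^p_{s|\gamma^p}$ along the restriction map $x\mapsto x\rest\gamma^p$. If also $\ell^q=\ell^p$, we write $q\le^*p$ and call $q$ a \emph{direct extension} of $p$.
\end{definition}

For $s\in T^p$ with $|s|\ge\ell^p$, the condition $p\rest s$ has stem $s$ and keeps the nodes comparable with $s$, together with the rules at and above $s$. For each $b\ge\ell^p$, the conditions $p\rest s$ with $|s|=b$ form a maximal antichain below $p$. There are fewer than $\mu_b$ of them.

We can increase $\gamma^p$ by \emph{padding}: extend all functions by the zero element of $\Pi_b$ and transport the rules. So a generic filter $G$ determines a sequence $t=\seq{t_\alpha}{\alpha<(\lambda^+)^V}$ of functions on $\bigcup_bK_b$, given by
\[
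t_\alpha\rest K_b=\stem(p)(b)(\alpha)\qquad\text{for any }p\in G\text{ with }\gamma^p>\alpha\text{ and }\ell^p>b .
\]
The model for Theorem \ref{main} is $W=V[t]$. It lies between $V$ and $V[G]$, so it is a generic extension of $\bar V$. Passing to $V[t]$ discards the particular rules used by $G$, which will be important.

\begin{lemma}\label{closed}
On conditions with stem length $\ell$, the order $\le^*$ is $\mu_\ell$-closed.
\end{lemma}

\begin{proof}
Let $\seq{p_i}{i<\delta}$ be decreasing, where $\delta<\mu_\ell$ is a limit. Let $\gamma=\sup_i\gamma^{p_i}$. Let $T$ consist of the sequences $s$ of functions on $\gamma$ such that $s|\gamma^{p_i}\in T^{p_i}$ for all $i$, and take the termwise union of the stems as the stem. If $s\in T$ has length $b\ge\ell$, its successors correspond to the threads of the tower of sets $X^{p_i}_{s|\gamma^{p_i}}$. By \eqref{arith} there are at most $\tau_b$ threads, and Lemma \ref{limit} supplies a rule on them.
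\end{proof}

\begin{lemma}\label{glue}
Let $b\ge\ell^p$, and let $D\subseteq\P$ be closed under direct extensions. Suppose that every $u\le p$ with $\ell^u=b$ has a direct extension in $D$. Then there is $q\le^*p$ such that $q\rest s\in D$ for all $s\in T^q$ of length $b$.
\end{lemma}

\begin{proof}
Write $q\le_bp$ if $q\le^*p$, restriction is a bijection between the nodes of length at most $b$ in $T^q$ and those in $T^p$, and the rules of $q$ at nodes of length less than $b$ are transports of those of $p$. The order $\le_b$ is $\mu_b$-closed. This follows from the proof of Lemma \ref{closed}, since below level $b$ we only need to transport. There are fewer than $\mu_b$ nodes of length $b$, so it suffices to treat them one at a time by a $\le_b$-extension.

Fix such a node $s$, and take $u\le^*p\rest s$ in $D$. For each $v\in T^p$ that does not properly extend $s$, define $v^*$ by extending its terms to $\gamma^u$. Put $v^*(a)=\stem(u)(a)$ if $v\rest(a+1)$ is an initial segment of $s$, and pad $v(a)$ otherwise. Thus $s^*=\stem(u)$. Let $T^q$ consist of $T^u$ and the nodes $v^*$, with stem $\stem(p)^*$. Use the rules of $u$ at and above $s^*$, and the transported rules of $p$ elsewhere. Then $q\le_bp$ and $q\rest s^*=u$.
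\end{proof}

The next proof is the bad-node argument for Laver-style Namba forcing (see \cite{CM} and \cite[Section 2.1]{LM}).

\begin{lemma}\label{prikry}
Let $p\in\P$.
\begin{enumerate}
\item If $D$ is open and dense below $p$, then there are $q\le^*p$ and $b\ge\ell^p$ such that $q\rest s\in D$ for all $s\in T^q$ of length $b$.
\item If $p\Vdash\dot z\in\check Z$ and $|Z|<\kappa_{\ell^p}$, then some $q\le^*p$ decides $\dot z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D_n$ be the set of $u$ such that $u\rest s\in D$ for all $s\in T^u$ of length $\ell^u+n$, and let $D^*=\bigcup_nD_n$. Let $E$ be the set of conditions that either belong to $D^*$ or have no direct extension in $D^*$. Both $D^*$ and $E$ are closed under direct extensions, and every condition has a direct extension in $E$. Apply Lemma \ref{glue} for each $b\ge\ell^p$ in turn, and then Lemma \ref{closed}. This gives $q\le^*p$ with $q\rest s\in E$ for all $s\in T^q$ of length at least $\ell^p$. Call such a node $s$ \emph{bad} if $q\rest s\notin D^*$. We must show that the stem is not bad.

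If $s$ is bad, then $\{x:s\cat x\text{ is bad}\}$ is $d^q_s$-large. Otherwise, by Lemma \ref{prune}(2), there is $n$ such that $\{x:q\rest(s\cat x)\in D_n\}$ carries a rule refining $d^q_s$. Pruning $q\rest s$ to these successors gives a direct extension in $D_{n+1}$, which is impossible for a bad node.

So if the stem were bad, Lemma \ref{prune}(1) would give $q'\le^*q$ with $\gamma^{q'}=\gamma^q$, all of whose nodes at and above the stem are bad. Take $u\le q'$ in $D$, and let $s=\stem(u)|\gamma^q$. Then $s$ is bad, but $u\le^*q\rest s$ and $u\in D_0$. This is a contradiction.

(2) Apply (1) to the set of conditions deciding $\dot z$. Each node of length $b$ then has a value in $Z$. Work downwards from length $b-1$ to length $\ell^p$. At each node, use Lemma \ref{prune}(2) to keep only successors with one common value, and assign that value to the node. The resulting direct extension forces $\dot z$ to equal the value assigned to its stem.
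\end{proof}

Given a name for a subset of some $\nu<\lambda$, we can lengthen the stem so that $\nu<\mu_\ell$. Lemmas \ref{prikry}(2) and \ref{closed} then decide the whole set. Hence \emph{$\P$ adds no bounded subsets of $\lambda$}. So $V$, $W$ and $V[G]$ have the same $\aleph_n$'s and the same stationary subsets of them, and Theorem \ref{main}(1) follows from \eqref{arith}.

\begin{lemma}\label{read}
Suppose that for each $b\ge\ell^p$ we have $p\Vdash\dot z_b\in\check Z_b$, where $|Z_b|<\kappa_{b+1}$. Then there is $q\le^*p$ such that for all $b\ge\ell^p$ and all $s\in T^q$ of length $b+1$, the condition $q\rest s$ decides $\dot z_b$.
\end{lemma}

\begin{proof}
For each $b$ in turn, apply Lemma \ref{glue} at level $b+1$ to the set of conditions deciding $\dot z_b$. Its hypothesis holds by Lemma \ref{prikry}(2). Then take a lower bound.
\end{proof}

\subsection{The Exchange Argument}

Write $p\approx p'$ if $p$ and $p'$ have the same ordinal, tree and stem, and there are natural numbers $m_b\to\infty$ such that $d^p_s\approx_{m_b}d^{p'}_s$ for all nodes $s$ of length $b\ge\ell^p$.

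A \emph{statement about $W$} is one of the form ``$V[\dot t]\models\varphi(\dot t,\check z)$''. Each element of $W$ lies in $L[z,t]$ for some set of ordinals $z\in V$. It is therefore definable in $W$ from $t$ and a parameter in $V$.

\begin{lemma}\label{exchange}
If $p\approx p'$, then $p$ and $p'$ force the same statements about $W$.
\end{lemma}

\begin{proof}
Let $\R$ be the set of pairs $(q,q')$ with $q\approx q'$, ordered coordinatewise. We first check the following:
\begin{quote}
$(*)$ If $(q,q')\in\R$ and $u\le q$, then there is $(v,v')\le(q,q')$ in $\R$ with $v\le u$. The same holds with the coordinates interchanged.
\end{quote}
Let $\seq{m_b}{b<\omega}$ witness $q\approx q'$. Obtain $v$ from $u$ by lengthening the stem until $m_b\ge1$ for all $b\ge\ell^v$. For each $s\in T^v$ of length $b\ge\ell^v$, Lemma \ref{forth} gives a rule that is $\approx_{m_b-1}$-equivalent to $d^v_s$ and refines $d^{q'}_{s|\gamma^q}$ along the restriction map. Let $v'$ have the tree and stem of $v$ and these new rules. This proves $(*)$.

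By $(*)$, each coordinate of an $\R$-generic filter generates a $\P$-generic filter over $V$. The two filters determine the same $t$, because the two conditions in any pair have the same stem. Now suppose that $p$ forces a statement about $W$ and that some $u\le p'$ forces its negation. By $(*)$ there is a pair in $\R$ below $(p,u)$. Forcing below that pair makes the statement both true and false in the same model $V[t]$.
\end{proof}

\subsection{Building a Tight Structure}

Suppose that clauses (2) and (3) of Theorem \ref{main} fail in $W$, as witnessed by $k$, a sequence $\vec S$, and a structure $\A$ on some $H(\chi)$. Let $\rho=\aleph_k$. We may assume that $\A$ has Skolem functions and a constant for $A$. We may also assume that $S_n$ is defined for all $n>k$, by putting $S_n=\aleph_n\cap\cof(\rho)$ for $n\notin A$. We write $S_\nu$ for $S_n$ when $\nu=\aleph_n$.

Fix definitions of $\vec S$ and $\A$ from $t$ and parameters in $V$. Let $p$ force that they define such a counterexample, for this $k$. By lengthening the stem, we may assume that $\ell=\ell^p$ satisfies $\ell\ge1$ and $\rho\le\tau_{\ell-1}$. In particular $\rho<\mu_b$ for all $b\ge\ell$.

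Given a sequence of ordinals $\alpha_i<(\lambda^+)^V$ from $V$, we define in $W$, by recursion on $i<\rho$,
\begin{align*}
M_i&=\Hull\big(\tau_{\ell-1}\cup\{t_{\alpha_{i'}},h_{i'}:i'<i\}\big),\\
h_i(\aleph_n)&=\sup(M_i\cap\aleph_n)\qquad\text{for }\aleph_n\ge\mu_\ell .
\end{align*}
Since $|M_i|=\tau_{\ell-1}<\mu_\ell$, we have $h_i(\aleph_n)<\aleph_n$. The function $h_i$ is defined from $t$, our fixed parameters, and $\seq{\alpha_{i'}}{i'<i}$. So any assertion about its values is a statement about $W$.

\begin{claim}\label{key}
There are $p^*\le^*p$ and $\seq{\alpha_i}{i<\rho}\in V$ such that $p^*$ forces the following for all $b\ge\ell$ and $\nu\in K_b$:
\begin{enumerate}
\item $h_i(\nu)<t_{\alpha_i}(\nu)$ for all $i<\rho$;
\item $\sup_{i<\rho}t_{\alpha_i}(\nu)\in S_\nu$.
\end{enumerate}
\end{claim}

We first show how the claim finishes the proof.

\begin{proof}[Proof of Theorem \ref{main}]
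Work in the model $W$ given by a generic containing $p^*$, and let $M=\bigcup_{i<\rho}M_i$. Let $b\ge\ell$ and $\nu\in K_b$. Since $t_{\alpha_i}\in M_{i+1}$, we have $h_i(\nu)<t_{\alpha_i}(\nu)<h_{i+1}(\nu)$. So $\sup_ih_i(\nu)\in S_\nu$.

Apply Fact \ref{finite} to $Y=\{h_i:i<\rho\}$ and the finitely many cardinals in $(\rho,\tau_{\ell-1}]$. We get $Z\subseteq\tau_{\ell-1}$ such that $N=\Hull(Y\cup Z)$ has size $\rho$ and satisfies $\sup(N\cap\nu)\in S_\nu$ for those cardinals. We have $Y\subseteq N\subseteq M$. Therefore $\sup(N\cap\aleph_n)=\sup_ih_i(\aleph_n)$ whenever $\aleph_n\ge\mu_\ell$. If $n\in A$ and $\aleph_n>\tau_{\ell-1}$, then $\aleph_n\in K_b$ for some $b\ge\ell$. So $\sup(N\cap\aleph_n)\in S_n$ for all $n\in A$ above $k$.

For tightness, let $g(\aleph_n)\in N\cap\aleph_n$ for all $n>k$. As $\rho$ is regular and uncountable, the range of $g$ is contained in some $M_i$. Then $g(\aleph_n)<h_i(\aleph_n)$ whenever $\aleph_n\ge\mu_\ell$. Extend $h_i$ to the finitely many remaining cardinals by the values $g(\aleph_n)+1$. The result belongs to $N$ and is pointwise above $g$. So $N$ is tight for $\{\aleph_n:n>k\}$, and hence also for $\{\aleph_n:n\in A,\ n>k\}$. This contradicts the choice of $p$.
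\end{proof}

\begin{proof}[Proof of Claim \ref{key}]
\emph{Choosing the plans.} The sequence $\seq{S_\nu}{\nu\in K_b}$ is forced to lie in a ground model set of size $2^{\tau_b}$, and $2^{\tau_b}<\kappa_{b+1}$. By Lemma \ref{read} there is $p'\le^*p$ with the following property. For each $s\in T^{p'}$ of length $b\ge\ell$, each $x\in X^{p'}_s$ and each $\nu\in K_b$, there is a stationary set $S^s_\nu(x)\subseteq\nu\cap\cof(\rho)$ with
\[
p'\rest(s\cat x)\Vdash S_\nu=S^s_\nu(x).
\]
For each such $s$, use Lemma \ref{plans} to fix a plan for $d^{p'}_s$ and the functions $S^s_\nu$. Let $\gamma_0=\gamma^{p'}$. If $q\le^*p'$ and $s\in T^q$ has length at least $\ell$, then by \emph{the plan of $s$} we mean the plan chosen for $s|\gamma_0$. Call $q$ \emph{$i$-tame} if each $d^q_s$ is $i$-tame for the plan of $s$.

We will build a $\le^*$-decreasing sequence $\seq{p_i}{i<\rho}$ in which $p_i$ is $i$-tame. To get $p_0$, replace the condition $c$ of each rule of $p'$ by the condition $r\cap Q_0$ from its plan. This extends $c$, because $c\subseteq Q_0$ and $r\le c$.

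\emph{The successor step.} Suppose that we have $p_i$ and $\seq{\alpha_{i'}}{i'<i}$. By Lemma \ref{read} there are $q\le^*p_i$ and functions $h^s:X^q_s\to\Pi_b$, for $s\in T^q$ of length $b\ge\ell$, such that
\begin{equation}\label{decided}
q\rest(s\cat x)\Vdash h_i\rest K_b=h^s(x)\qquad\text{for all }x\in X^q_s .
\end{equation}
For each such $s$, apply Lemma \ref{tame}(1) with $m=b$. It gives an $i$-tame rule that is $\approx_b$-equivalent to $d^q_s$ and still refines the corresponding rule of $p_i$. Let $q'$ have the tree and stem of $q$ and these new rules. Then $q'\le^*p_i$ is $i$-tame, and $q'\rest v\approx q\rest v$ for every node $v$ extending the stem. By Lemma \ref{exchange}, \eqref{decided} remains true with $q'$ in place of $q$.

Now we add one coordinate. Let $\alpha_i=\gamma^{q'}$ and $\gamma^{p_{i+1}}=\alpha_i+1$, and pad the stem. Suppose that $s$ is a node of the new tree of length $b\ge\ell$, and let $\bar s=s|\alpha_i$. The successors of $s$ are the functions $x:\alpha_i+1\to\Pi_b$ such that $x\rest\alpha_i\in X^{q'}_{\bar s}$ and $x(\alpha_i)$ is pointwise above $h^{\bar s}(x\rest\alpha_i)$. Identifying $x$ with $(x\rest\alpha_i,x(\alpha_i))$, this is the set $Y^+$ of Lemma \ref{tame}(2) for the rule $d^{q'}_{\bar s}$ and the function $h^{\bar s}$. We equip it with the rule $e^+$ from that lemma.

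Then $p_{i+1}\le^*q'$ is $(i+1)$-tame. By \eqref{decided}, it forces clause (1) of the claim for $i$. Let $y_{\nu,i}(x)=x(\alpha_i)(\nu)$. The condition of each rule $e^+$ of $p_{i+1}$ forces that $y_{\nu,i}[e^+]$ is the ordinal $\beta_{\nu,i}$ of the relevant plan.

\emph{Limits below $\rho$.} At a limit $\delta<\rho$, take the lower bound from Lemma \ref{closed}. The restrictions of a node to the earlier conditions all have the same plan. So by Lemma \ref{tame}(3), the rules can be chosen to be $\delta$-tame.

\emph{The last step.} Form the limit tree of $\seq{p_i}{i<\rho}$ as in Lemma \ref{closed}, and let $s$ be one of its nodes, of length $b\ge\ell$. The restrictions of $s$ determine a tower. This tower satisfies the hypotheses of Lemma \ref{finish} for the plan of $s$ and the functions $y_{\nu,i}$. So the set of successors $x$ of $s$ with
\[
\sup_{i<\rho}x(\alpha_i)(\nu)\in S^{s|\gamma_0}_\nu(x\rest\gamma_0)\qquad\text{for all }\nu\in K_b
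\]
carries a rule refining every rule of the tower. Prune the tree to these successors at every node, and use these rules. The result is a condition $p^*$ below every $p_i$, so it forces clause (1).

For $s\cat x\in T^{p^*}$ with $|s|=b\ge\ell$ and for $\nu\in K_b$, the condition $p^*\rest(s\cat x)$ forces that $t_{\alpha_i}(\nu)=x(\alpha_i)(\nu)$ for all $i$. It also forces that $S_\nu=S^{s|\gamma_0}_\nu(x\rest\gamma_0)$. For each $b$, these conditions form a maximal antichain below $p^*$. Hence $p^*$ forces clause (2).
\end{proof}

\section{A Variation of the Main Theorem}

The collapses serve only to bring the result down to $\aleph_\omega$. Without them, the conclusion holds on a sequence of measurable cardinals.

\begin{theorem}
Let $\seq{\kappa_b}{b<\omega}$ be increasing with supremum $\lambda$, where each $\kappa_b$ is $2^{\kappa_b}$-supercompact. Then there is a generic extension with no new bounded subsets of $\lambda$ in which the following holds. For every regular uncountable $\rho<\lambda$, every sequence of stationary sets $S_b\subseteq\kappa_b\cap\cof(\rho)$, indexed by those $b$ with $\kappa_b>\rho$, is tightly stationary.
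\end{theorem}

\begin{proof}
Put $\tau_b=\kappa_b$, $K_b=\{\kappa_b\}$, $\mu_0=\omega_1$ and $\mu_{b+1}=\kappa_b^+$. Then \eqref{arith} holds. In Fact \ref{emb}, let $V'$ be the target of a $2^{\kappa_b}$-supercompactness embedding $j_0$ with critical point $\kappa_b$. Let $\theta=j_0(\kappa_b)$, let $\C$ be trivial, and let $j=j_0\rest H(\kappa_b^+)$. Clauses (1) and (2) of that fact hold. Sections 2 and 3 now apply as written, with the $\kappa_b$'s in place of the $\aleph_n$'s in Section 3.3, and with a constant for $\seq{\kappa_b}{b<\omega}$ in $\A$.
\end{proof}

\subsection*{Comments on the Literature}

Several ingredients come from earlier work. Conditions that describe many new $\omega$-sequences at once are typical of extender-based Prikry forcing \cite{Git10}. Identifying conditions whose types agree to a depth tending to infinity is Gitik's idea \cite{Git96}. Forcings of this kind were applied to tree-like scales by Gitik \cite{Git08} and to tight stationarity by Ben-Neria \cite{BN2}. Namba forcings whose splitting is governed by ideals with closed dense sets appear in work of Jakob and Levine \cite{JL}.

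What allows us to handle all sequences in one model is the combination of these devices with node-by-node splitting. A sequence $\vec S$ in the extension can select its term at one block using the generic values at earlier blocks. We meet this by choosing a separate plan at every node, and Lemma \ref{exchange} lets us follow all of the plans simultaneously.

The omitted cardinals $\mu_b$ are used in a substantial way. They give $2^{\tau_b}<\kappa_{b+1}$, which lets us decide the sets $S_\nu$ for $\nu\in K_b$ before the splitting at level $b+1$. They also ensure that later collapses add no subsets of $\tau_b$. Without a gap, $S_{\tau_b}$ could depend on the next step of the generic branch, and our argument does not handle this. We do not know whether it is consistent that every sequence of stationary sets $S_n\subseteq\aleph_n\cap\cof(\omega_1)$, for $2\le n<\omega$, is tightly stationary.

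\end{document}
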